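\documentclass[letterpaper,runningheads,envcountsame]{llncs}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Sps}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Psh}{\mathcal P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\Disp}{\mathsf{Disp}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\Fun}{\operatorname{Fun}}
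\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Geom}{\operatorname{Geom}}
\newcommand{\Int}{\operatorname{Int}}
\title{Higher Duality by Lifting:\texorpdfstring{\\}{ }A Short Proof of Classification for Geometric HoTT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Classification for Geometric HoTT}
\authorrunning{A Short Proof of Classification for Geometric HoTT}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Maruyama's classification theorem for geometric homotopy type theory: the dependent syntax and the boundary syntax of a small theory are both equivalent to its classifying $\infty$-topos. We also prove the resulting duality of $(\infty,2)$-categories between theories and Grothendieck $\infty$-toposes. The argument rests on one lifting property. Between $\infty$-categories with descent, an isofibration that preserves finite limits and small colimits lifts every rule of the calculus. By transposition, this property gives initiality of both syntaxes, for models, homomorphisms, and higher cells at once. It replaces the rule-by-rule computation of extension spaces in the original proof.
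\end{abstract}

\section{Introduction}
The models of a geometric theory $T$ in a Grothendieck topos $\E$ are the geometric morphisms from $\E$ to a classifying topos $\mathbf{Set}[T]$, and this topos can be built from the formulas and proofs of $T$~\cite{Johnstone,MakkaiReyes}. Maruyama~\cite{Maruyama} has established the counterpart for $\infty$-toposes. His calculus, geometric homotopy type theory (geometric HoTT), has a unit type, dependent sums, identity types, small homotopy colimits, and a rule of descent. The contexts and substitutions that it generates from a small theory form an $\infty$-category, and his theorem identifies this $\infty$-category with the classifying $\infty$-topos.

The longest step of that proof is initiality, the statement that a model extends uniquely from the generators to the whole syntax. In~\cite{Maruyama}, the space of interpretations of each rule is shown to be contractible, by way of a comparison between ordinary and fat joins. The result is then promoted from spaces of models to $\infty$-categories of models, and carried up a transfinite tower of fibrations.

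We show that none of these spaces has to be computed. A rule is an inclusion $A\hookrightarrow B$ of marked simplicial sets, and it is enough to find one diagonal in each square
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=large]
A\ar[r]\ar[d,hook]&\E^g\ar[d,"p"]\\
B\ar[r]\ar[ur,dashed]&\D^g
\end{tikzcd}
\end{equation}
in which $p$ is a structure-preserving isofibration and the superscript marks the universal cones and cocones. Now take $p$ to be the restriction from $\Delta^n$-diagrams to $\partial\Delta^n$-diagrams. For $n=0$, the diagonal extends a model. For $n=1$, it extends an arbitrary homomorphism, and the larger $n$ give all the coherences. The diagonals are easy to find, because every rule that adds cells reduces to filling an inner horn, inverting an equivalence, or mapping into a limit or out of a colimit.

\subsection{Main Results}
For a small theory $\T$, write $\G_\T$ for its dependent syntax, $\Sps_\T$ for its boundary syntax, and $\Mod_\T(\X)$ for its $\infty$-category of models in $\X$. Section~\ref{sec:syntax} recalls the definitions. A functor is \emph{geometric} if it preserves finite limits and small colimits, and $\Fun_\geo$ denotes the $\infty$-category of such functors and all natural transformations. For $\infty$-toposes, $\Geom(\X,\Y)$ is the $\infty$-category of left-exact left adjoints $\Y\to\X$. The following are Theorems~1 and~2 of~\cite{Maruyama}.

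\begin{theorem}[Classification]\label{thm:main}
Let $\T$ be a small theory, and let $\B_\T$ be the left-exact localization of a presheaf $\infty$-category at its set $R_\T$ of axiom comparisons \textup{(}Section~\textup{\ref{sec:classifier})}. Then
\[
\G_\T\simeq\Sps_\T\simeq\B_\T
\]
compatibly with the generators. Restriction to the generators gives equivalences of $\infty$-categories
\[
\Fun_\geo(\G_\T,\X)\simeq\Mod_\T(\X)\simeq\Geom(\X,\B_\T),
\]
natural in the Grothendieck $\infty$-topos $\X$. In particular, they identify spaces of model homomorphisms with spaces of natural transformations between inverse images.
\end{theorem}

\begin{theorem}[Duality]\label{thm:duality}
The assignment $\T\mapsto\B_\T$ extends to an equivalence of $(\infty,2)$-categories
\[
\mathbf{Th}_\geo\simeq\mathbf{Top}_\infty^{\op}
\]
from small theories and interpretations to Grothendieck $\infty$-toposes and geometric morphisms, with only the $1$-morphisms reversed. It takes an interpretation of $\T$ in $\T'$ to an inverse image $\B_\T\to\B_{\T'}$ that realizes it, and transformations of interpretations to natural transformations of inverse images.
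\end{theorem}

We keep the outline of~\cite{Maruyama}: recognize the structure of the syntax, prove initiality, and compare with the classifier. The main change is that Proposition~\ref{prop:lifting}, which solves~\eqref{eq:square}, replaces the analysis of extension spaces in~\cite[Section~4]{Maruyama} and treats both syntaxes together. Three further changes shorten the other steps.
\begin{enumerate}
\item Descent is used only in the form in which the rules state it. We do not need the adjunction between gluing and restriction, or the Van Kampen property.
\item The syntax and the classifier are shown to have the same universal property, so no inverse functors are constructed by hand.
\item An $\infty$-topos is presented by the sketch of its $\lambda$-compact objects. This removes the generating sets of local equivalences, the naming of their diagrams in the syntax, and the attendant cardinal estimates.
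\end{enumerate}
From~\cite{Maruyama} we take only definitions. The results that we quote are general facts about quasi-categories and $\infty$-toposes, and none concerns the calculus.

\subsection{Related Work}
Treating rules as maps of sketches, and closure under the rules as injectivity, goes back to Makkai~\cite{Makkai}. The rules for universal cones are those of Isaev~\cite{Isaev}, who constructs a model category of marked simplicial sets whose fibrant objects are the quasi-categories with prescribed limits. Lifting universal cones along an isofibration is also a known technique. It appears in Lurie's theory of relative colimits~\cite[Section~4.3.1]{HTT}, in Szumi{\l}o's fibration category of cocomplete quasi-categories~\cite[Section~2.3]{Szumilo}, and in the work of Riehl and Verity on quasi-categories with limits~\cite{RiehlVerity}. Lemma~\ref{lem:cone} is this known fact, with its proof. Our observation is that it accounts for all the type formers of geometric HoTT, identity types included, and so yields initiality directly.

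The representation of a substitution by its fibers is standard in type theory~\cite{ClairambaultDybjer,GambinoGarner}. We use it in the form of the graph factorization, which also occurs in~\cite[Proposition~2.2]{MaruyamaElementary}.

Left exactness of the extension of a left-exact functor to presheaves is due to Lurie when the target is an $\infty$-topos~\cite[Proposition~6.1.5.2]{HTT}. Raptis and Sch\"appi give another proof~\cite{RaptisSchappi}, and Garner and Lack study this property for ordinary and enriched categories~\cite{GarnerLack}. The version for a target that is not known to be presentable is in~\cite[Section~6.2]{Maruyama}. Our proof of Lemma~\ref{lem:lex} follows that one, but ends with a direct application of descent.

Anel and Lejay describe free $\infty$-logoses~\cite{AnelLejay}, and Anel, Biedermann, Finster, and Joyal describe their left-exact localizations~\cite{ABFJ}. Di Liberti and Meadows show that the prestacks with a classifying $\infty$-topos are the prestacks of models of small geometric sketches~\cite{DiLibertiMeadows}. Theorem~\ref{thm:present} is a statement of the same kind, and its use of compact objects comes from Lurie's proof of Giraud's theorem~\cite[Section~6.1.5]{HTT}.

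\subsection{Universes and Notation}\label{sec:notation}
Let $\U\in\V$ be Grothendieck universes. ``Small'' means $\U$-small, $\Psh(C)$ denotes presheaves of small spaces, and $\infty$-toposes are Grothendieck $\infty$-toposes relative to $\U$. Our $\infty$-categories are $\V$-small quasi-categories. We put $K^\triangleleft=\Delta^0\star K$ and $K^\triangleright=K\star\Delta^0$, and write $J$ for the nerve of the free isomorphism $0\cong1$. An \emph{isofibration} is an inner fibration of quasi-categories along which equivalences lift. We use the following basic facts, due to Joyal; see~\cite{Joyal}, \cite[Chapter~3]{Cisinski}, and~\cite[Sections~1.2.12, 2.1, and~5.1.2]{HTT}.
\begin{enumerate}[label=(Q\arabic*),leftmargin=*]
\item An edge of a quasi-category is an equivalence if and only if it extends to $J$. An isofibration restricts to a Kan fibration of maximal subgroupoids.
\item For $I'\subseteq I$, the restriction $\Fun(I,\D)\to\Fun(I',\D)$ is an isofibration. Equivalences in $\Fun(I,\D)$ are detected at the vertices of $I$. If $\D$ has limits or colimits of some shape, then so does $\Fun(I,\D)$, and they are detected at the vertices.
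\item Let $p:\E\to\D$ be an inner fibration of quasi-categories, $t:M\to\E$ a diagram, and $d$ its restriction to a simplicial subset. Then $\E_{/t}\to\E_{/d}\times_{\D_{/pd}}\D_{/pt}$ is a right fibration. A right fibration of quasi-categories is an isofibration, and is a trivial fibration if it is an equivalence.
\item A cone $t$ on $d$ is a limit cone if and only if $\E_{/t}\to\E_{/d}$ is a trivial fibration. Equivalently, for $n\geq1$, every map $\partial\Delta^n\to\E_{/d}$ with last vertex $t$ extends to $\Delta^n$.
\end{enumerate}
We also use that finite limits exist, or are preserved, as soon as terminal objects and pullbacks exist, or are preserved~\cite[Section~4.4.2]{HTT}.

\subsection{Organization of the Paper}
Section~\ref{sec:syntax} lists the rules and constructs the two syntaxes. Section~\ref{sec:recognition} identifies their categorical structure, and Section~\ref{sec:initiality} proves the lifting property and initiality. Section~\ref{sec:classification} proves Theorem~\ref{thm:main}, and Section~\ref{sec:duality} proves Theorem~\ref{thm:duality}.

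\section{Presentations, Rules, and the Two Syntaxes}\label{sec:syntax}
Contexts, substitutions, and their coherences are the cells of a simplicial set. The remaining judgments are marks on diagrams of cells. This section recalls the formal definitions of~\cite[Sections~2.2, 2.3, and~5.2]{Maruyama}, where marks are also called certificates.

\subsection{Marked Presentations and Their Models}
A \emph{presentation} $P$ is a simplicial set $|P|$ with sets of marked diagrams of the following kinds: edges marked $\Disp$ (the \emph{displays}), edges marked $\Eq$, cones $K^\triangleleft\to|P|$ marked $\Lim_K$ for finite $K$, and cocones $K^\triangleright\to|P|$ marked $\Col_K$ for small $K$. Shapes are taken from a fixed set of representatives. Maps of presentations preserve marks. Colimits are computed on the underlying simplicial sets and carry the inherited marks.

Let $V$ be the cospan $0\to2\leftarrow1$, so that $V^\triangleleft\cong\Delta^1\times\Delta^1$. In a \emph{dependent} presentation, the only limit marks are $\Lim_\varnothing$ and $\Lim_V$. (In~\cite{Maruyama}, these two and $\Col_K$ are written $\mathsf{Terminal}$, $\mathsf{PB}$, and $\mathsf{HC}_K$.) In a \emph{boundary} presentation, there are no display marks. A \emph{small theory} $\T$ is given by a small dependent presentation $Q_\T$. Theories given by boundary presentations are treated in Section~\ref{sec:compile}.

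A \emph{prism} is a diagram on $K^\triangleright\times\Delta^1$ with $K$ small, that is, a map from an upper cocone to a lower cocone. Its \emph{transition squares} are the naturality squares over the edges of $K$, and its \emph{cone squares} are those over the edges $k\to*$ to the cone point.

\begin{definition}[Geometric universe]\label{def:universe}
A \emph{geometric universe} is an $\infty$-category with finite limits and small colimits in which every prism whose lower cocone is a colimit has the following properties.
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=*]
\item If the cone squares are pullbacks, then the upper cocone is a colimit.
\item If the upper cocone is a colimit and the transition squares are pullbacks, then the cone squares are pullbacks.
\end{enumerate}
\end{definition}
Condition (G1) says that pullback preserves small colimits. Every $\infty$-topos is a geometric universe~\cite[Theorem~6.1.3.9 and Proposition~6.1.3.10]{HTT}. By (Q2), so is $\Fun(I,\D)$ for a geometric universe $\D$ and a small $I$. The definition in~\cite{Maruyama} is phrased with Van Kampen colimits; we shall need only (G1) and (G2).

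For a geometric universe $\D$, let $\D^g$ be the presentation in which every edge is a display and the other marks are exactly the equivalences, the limit cones, and the colimit cocones. A \emph{model} of $P$ in $\D$ is a map $P\to\D^g$. The models span a full subcategory $\Mod_P(\D)$ of $\Fun(|P|,\D)$, and we put $\Mod_\T=\Mod_{Q_\T}$. Since the marks of $\Fun(I,\D)^g$ are detected at the vertices of $I$, currying gives a natural bijection
\begin{equation}\label{eq:transpose}
\Hom\bigl(I,\Mod_P(\D)\bigr)\cong\Hom\bigl(P,\Fun(I,\D)^g\bigr).
\end{equation}
In particular, $P\mapsto\Mod_P(\D)$ takes colimits of presentations to limits of simplicial sets.

\subsection{The Rules of the Two Calculi}
A \emph{rule} is a map $A\to B$ of small presentations that is injective on cells. A presentation is \emph{closed} under the rule if every map from $A$ into it extends to $B$. For $n\geq0$, the \emph{cone rules} are
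\[
L_{K,n}:\ \partial\Delta^n\star K\hookrightarrow\Delta^n\star K\quad(K\text{ finite}),
\qquad
C_{K,n}:\ K\star\partial\Delta^n\hookrightarrow K\star\Delta^n\quad(K\text{ small}).
\]
In $L_{K,n}$, the cone $\{n\}\star K$ is marked $\Lim_K$. In $C_{K,n}$, the cocone $K\star\{0\}$ is marked $\Col_K$. The mark is present in the target, and also in the source when $n\geq1$. The two calculi share the following rules.
\begin{description}[leftmargin=2em]
\item[(H)] The unmarked inner horn inclusions $\Lambda^n_i\hookrightarrow\Delta^n$.
\item[(E1)] The inclusion $\Delta^1\hookrightarrow J$, with the edge $01$ marked $\Eq$ on both sides.
\item[(E2)] On the unmarked shape $J$, add the mark $\Eq$ to the edge $01$.
\item[(Tr)] On $J\times H$, where $H$ is the shape of a mark, copy that mark from $\{0\}\times H$ to $\{1\}\times H$.
\item[(Stab)] On a prism whose lower cocone is marked $\Col_K$ and whose cone squares are marked $\Lim_V$, mark the upper cocone $\Col_K$.
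\item[(Desc)] On a prism whose two cocones are marked $\Col_K$ and whose transition squares are marked $\Lim_V$, mark the cone squares $\Lim_V$.
\end{description}
The \emph{boundary calculus} consists of the shared rules and all the cone rules. The \emph{dependent calculus} consists of the shared rules and the following ones.
\begin{description}[leftmargin=2em]
\item[(T)] The rules $L_{\varnothing,n}$ for $n\geq0$.
\item[(Unit)] On $\Delta^0$, mark the identity edge as a display.
\item[(Pack)] The rule $L_{\varnothing,1}$, with the new edge marked as a display.
\item[(Sum)] The inclusion $\Lambda^2_1\hookrightarrow\Delta^2$, with all nondegenerate edges marked as displays.
\item[(Reind)] The rules $L_{V,n}$ for $n\geq0$. When $n=0$, the leg $0\to2$ is required to be a display, and the new edge $*\to1$ is marked as a display.
\item[(Id)] The input is a display $q:Y\to\Gamma$, a cone on the cospan $(q,q)$ marked $\Lim_V$, and a map of cones into it from the degenerate cone with legs $\id_Y$. Let $\delta$ be the edge underlying this map. The rule attaches $\Delta^2$ to $\delta$ along $02$, marks $01$ with $\Eq$, and marks $12$ as a display.
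\item[(HC)] The inclusion $K\star\{1\}\hookrightarrow K\star\Delta^1$ for small $K$. The edges $k\to1$ are required to be displays. The rule marks $K\star\{0\}$ with $\Col_K$ and the edge $01$ as a display.
\item[(HC-comp)] The rules $C_{K,n}$ for $n\geq1$.
\end{description}
These are the \emph{primitive} rules. Let $P\otimes I$ be the simplicial set $|P|\times I$ with a copy of the marks of $P$ over each vertex of $I$. For each primitive rule $A\to B$ and each inclusion $I'\subseteq I$ of small simplicial sets, the dependent calculus also contains the \emph{relative} rule
\begin{equation}\label{eq:relative}
(A\otimes I)\amalg_{A\otimes I'}(B\otimes I')\longrightarrow B\otimes I.
\end{equation}
Relative rules are optional in the boundary calculus, and our proofs apply with either convention.

\subsection{Cellular Construction of the Syntax}
Applying a rule $A\to B$ to a derived input creates a symbol for each cell of $B$. The judgmental equations say exactly that these symbols form a simplicial map extending the input. A rule application is therefore a pushout along $A\to B$. Sorting derivations by height gives the following description of the syntax generated by a small presentation $Q$.

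Let $P_0=Q$. Obtain $P_{\alpha+1}$ from $P_\alpha$ by attaching one copy of $B$ for each rule $A\to B$ and each input $A\to P_\alpha$ that was not available at an earlier stage. Take unions at limit stages, and stop at a regular cardinal $\mu\in\V$ larger than $|\U|$. For the dependent calculus and $Q=Q_\T$, the result is $\G_\T$. For the boundary calculus and $Q_\T$ with its display marks erased, the result is $\Sps_\T$. Erasing display marks does not change the models.

Call a map \emph{cellular} if it is a transfinite composite of pushouts of coproducts of rules.

\begin{lemma}[Cellularity and closure]\label{lem:cell}
In either calculus, $Q\to P_\mu$ is cellular, and $P_\mu$ is $\V$-small and closed under the rules.
\end{lemma}
\begin{proof}
Cellularity holds by construction. The rules form a set in $\V$ and $\mu\in\V$, so every stage is $\V$-small. The transition maps are injective, and the source of a rule has fewer than $\mu$ cells and marks. By regularity, each input to $P_\mu$ factors through a least stage $P_\alpha$ with $\alpha<\mu$, and it extends in $P_{\alpha+1}$.\qed
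\end{proof}

Apart from the bookkeeping in Section~\ref{sec:compile}, this lemma is all that we use about the construction.

\section{Displays, Finite Limits, and Descent in the Syntax}\label{sec:recognition}
Closure under the rules forces every mark to have its intended meaning. The only point that requires an argument is that the dependent calculus forms pullbacks of displays alone. The graph of a substitution shows that this is no restriction.

\begin{proposition}[Recognition]\label{prop:recognition}
Let $G$ be a $\V$-small dependent or boundary presentation, closed under the corresponding calculus. Then $|G|$ is a geometric universe. For each kind of mark in that calculus, $G$ and $|G|^g$ have the same marked diagrams. Consequently $\Mod_G(\D)=\Fun_\geo(|G|,\D)$ for every geometric universe $\D$.
\end{proposition}
\begin{proof}
By (H), $|G|$ is a quasi-category. By (E1), (E2), and (Q1), the edges marked $\Eq$ are the equivalences. By (Tr) and (Q1) in $\Fun(H,|G|)$, all marks are invariant under equivalence of diagrams. The cone rules with $n\geq1$ say, by (Q4) and its dual, that marked cones are limits and marked cocones are colimits. Any two limit cones on a diagram are equivalent. Hence, once a diagram has one marked cone, its marked cones are exactly its limit cones, and likewise for cocones.

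It thus remains to show that every diagram of a relevant shape has a marked cone or cocone and, in the dependent case, that every edge is a display. The marks then have their intended meaning, $|G|$ has finite limits and small colimits, and (Stab) and (Desc) are (G1) and (G2). In the boundary calculus, the cones and cocones are supplied by $L_{K,0}$ and $C_{K,0}$.

In the dependent calculus, (T) supplies a terminal object $1$, and every map $X\to1$ is a display by (Pack). Displays are closed under composition by (Sum). By (Reind), the pullback of a display along any map exists and is a display. In particular, binary products exist and their projections are displays. Apply (Id) to the display $Y\to1$. It factors the diagonal $Y\to Y\times Y$ as an equivalence followed by a display, so the diagonal is a display. Now any map $f:X\to Y$ factors as
\[
X\xrightarrow{(\id,f)}X\times Y\xrightarrow{\ \mathrm{pr}_2\ }Y,
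\]
and $(\id,f)$ is the pullback of the diagonal of $Y$ along $f\times\id$. So $f$ is a display, and (Reind) gives a marked cone on every cospan. Finally, every small diagram extends to a cocone with apex $1$. Its legs are displays, so (HC) gives a marked cocone on the diagram.\qed
\end{proof}

We now write $\G_\T$ and $\Sps_\T$ also for the underlying geometric universes.

\section{Initiality from Lifting along Isofibrations}\label{sec:initiality}
We first solve the lifting problem~\eqref{eq:square} for the cone rules and then reduce the other rules to them. Initiality follows by transposing across~\eqref{eq:transpose}.

\subsection{Lifting the Primitive Rules}
\begin{lemma}[Lifting universal cones]\label{lem:cone}
Let $p:\E\to\D$ be a geometric isofibration between geometric universes. Then $p:\E^g\to\D^g$ has the right lifting property against all $L_{K,n}$ and $C_{K,n}$.
\end{lemma}
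\begin{proof}
We treat $L_{K,n}$; the argument for $C_{K,n}$ is dual. Let $d:K\to\E$ be the diagram specified by the lifting problem.

Suppose $n=0$. We must lift a given limit cone on $pd$ to a limit cone on $d$. The functor
\[
\E_{/d}\longrightarrow\E\times_\D\D_{/pd}\longrightarrow\D_{/pd}
\]
is an isofibration, by (Q3) and base change of $p$. Choose any limit cone on $d$. Its image is a limit cone, so it is equivalent in $\D_{/pd}$ to the given one. Lifting this equivalence produces the required cone.

Suppose $n\geq1$, and let $t$ be the limit cone at the vertex $n$. Since
\[
\partial\Delta^n\star K=(\partial\Delta^{n-1}\star\{n\}\star K)\cup(\Delta^{n-1}\star K),
\]
the problem is to lift $\partial\Delta^{n-1}\hookrightarrow\Delta^{n-1}$ against the first map in
\[
\E_{/t}\longrightarrow\E_{/d}\times_{\D_{/pd}}\D_{/pt}\longrightarrow\E_{/d}.
\]
Both $t$ and $pt$ are limit cones, so the composite and the second map are trivial fibrations by (Q4). The first map is therefore an equivalence, and it is a trivial fibration by (Q3).\qed
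\end{proof}

\begin{proposition}[Lifting the rules]\label{prop:lifting}
Let $p:\E\to\D$ be a geometric isofibration between geometric universes. Then $p:\E^g\to\D^g$ has the right lifting property against every primitive rule of both calculi.
\end{proposition}
\begin{proof}
Every edge of $\E^g$ and $\D^g$ is a display, so we may erase the display marks from the rules. There are then four cases.

\smallskip\noindent\textit{Rules that add no cells.}\enspace
For (Unit), (E2), (Tr), (Stab), and (Desc), the top map of the square is the diagonal, provided that it respects the new marks. For (Unit), there are none left. For (E2), the edges of $J$ map to equivalences. For (Tr), the marks of $\E^g$ are invariant under equivalence. For (Stab) and (Desc), apply (G1) and (G2) in $\E$.

\smallskip\noindent\textit{Horns and inverses.}\enspace
The rules (H) and (Sum) are inner horn inclusions, which lift because $p$ is an inner fibration. A square for (E1) takes values in the maximal subgroupoids. There $p$ is a Kan fibration by (Q1), and $\Delta^1\hookrightarrow J$ is anodyne because both sides are weakly contractible.

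\smallskip\noindent\textit{Cone rules.}\enspace
Lemma~\ref{lem:cone} covers (T), (Pack), (Reind), (HC-comp), and the cone rules of the boundary calculus.

\smallskip\noindent\textit{Homotopy colimits and identity types.}\enspace
The rule (HC) is the composite
\[
K\star\{1\}\hookrightarrow K\star\partial\Delta^1\hookrightarrow K\star\Delta^1
\]
of a pushout of $C_{K,0}$ with $C_{K,1}$, so it lifts. The rule (Id) is a pushout of $\Delta^{\{0,2\}}\hookrightarrow\Delta^2$ with the edge $01$ marked $\Eq$. An edge is an equivalence exactly when it is a colimit cocone on a point. This last lifting problem is therefore the one for (HC) with $K=\Delta^0$.\qed
\end{proof}

\subsection{Transposition and Initiality}
\begin{theorem}[Initiality]\label{thm:initiality}
Let $\D$ be a geometric universe. For every cellular map $P\to P'$ of either calculus, the restriction $\Mod_{P'}(\D)\to\Mod_P(\D)$ is a trivial fibration. In particular, so are
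\[
\Fun_\geo(\G_\T,\D)\longrightarrow\Mod_\T(\D)
\qquad\text{and}\qquad
\Fun_\geo(\Sps_\T,\D)\longrightarrow\Mod_\T(\D).
\]
\end{theorem}
\begin{proof}
Call a map $A\to B$ of presentations \emph{trivial} if $\Mod_B(\D)\to\Mod_A(\D)$ is a trivial fibration. By~\eqref{eq:transpose}, this holds exactly when $A\to B$ has the left lifting property against
\[
\Fun(\Delta^n,\D)^g\longrightarrow\Fun(\partial\Delta^n,\D)^g\qquad(n\geq0).
\]
Trivial maps are therefore closed under coproducts, pushouts, and transfinite composition. By (Q2), the displayed maps are geometric isofibrations between geometric universes. So the primitive rules are trivial by Proposition~\ref{prop:lifting}.

Currying gives $\Mod_{A\otimes I}(\D)\cong\Fun(I,\Mod_A(\D))$. Restriction along the relative rule~\eqref{eq:relative} is thus the map
\[
\Fun(I,\Mod_B(\D))\longrightarrow
\Fun(I,\Mod_A(\D))\times_{\Fun(I',\Mod_A(\D))}\Fun(I',\Mod_B(\D)).
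\]
It is a trivial fibration, since $\Mod_B(\D)\to\Mod_A(\D)$ is one and pushout products of monomorphisms are monomorphisms. Hence all rules, and all cellular maps, are trivial. The last assertion follows from Lemma~\ref{lem:cell} and Proposition~\ref{prop:recognition}.\qed
\end{proof}

\section{The Classifying \texorpdfstring{$\infty$}{∞}-Topos and Its Comparison with the Syntax}\label{sec:classification}
The syntax is not yet known to be presentable, or even locally small. To compare it with the classifier, we prove the universal property of the classifier for every geometric universe as target.

\subsection{Localization at the Axioms}\label{sec:classifier}
Let $j:|Q_\T|\to C$ be the free completion under finite limits. Thus $C$ is small and has finite limits, and restriction along $j$ is an equivalence
\begin{equation}\label{eq:freelex}
\Fun_\lex(C,\D)\simeq\Fun(|Q_\T|,\D)
\end{equation}
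for every $\D$ with finite limits. This is the dual of~\cite[Proposition~5.3.6.2]{HTT}. Explicitly, $C^{\op}$ is the closure of the representables under finite colimits in $\Psh(|Q_\T|^{\op})$, which is essentially small.

Let $y:C\to\Psh(C)$ be the Yoneda embedding. The small set $R_\T$ contains one map for each marked cone $a$, each marked cocone $b$, and each edge $e$ marked $\Eq$ in $Q_\T$, namely
\[
yj(a_*)\longrightarrow\lim_k yj(a_k),\qquad
\colim_k yj(b_k)\longrightarrow yj(b_*),\qquad yj(e).
\]
Let $W_\T$ be the smallest class containing $R_\T$ and the equivalences that satisfies two-out-of-three and is closed under small colimits of arrows and under base change. Since $R_\T$ is small, $W_\T$ is the class of maps inverted by an accessible left-exact localization
\[
L:\Psh(C)\longrightarrow\B_\T;
\]
see~\cite[Propositions~5.5.4.15, 6.2.1.1, and~6.2.1.2]{HTT} or~\cite{ABFJ}. The $\infty$-topos $\B_\T$ is the classifier of Theorem~\ref{thm:main}.

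\subsection{The Universal Property among Geometric Universes}
\begin{lemma}[Left-exact extension]\label{lem:lex}
Let $C$ be a small $\infty$-category with finite limits and $\D$ a geometric universe. If $F:\Psh(C)\to\D$ preserves small colimits and $Fy$ is left exact, then $F$ is left exact.
\end{lemma}
\begin{proof}
The terminal presheaf is representable, so $F$ preserves it. For a cospan $X\to Z\leftarrow Y$, consider the comparison
\[
\theta_{X,Y}:F(X\times_ZY)\longrightarrow FX\times_{FZ}FY.
\]
Fix $Z$. By (G1) in $\Psh(C)$ and in $\D$, both sides preserve small colimits in $X\in\Psh(C)_{/Z}$, and likewise in $Y$. Every object of $\Psh(C)_{/Z}$ is a small colimit of objects with representable domain. To prove $\theta$ invertible, we may therefore assume that $X$, or both $X$ and $Y$, are representable. If $Z$ is representable too, then $\theta_{X,Y}$ is invertible because $y$ and $Fy$ are left exact. So $F$ preserves every pullback with a representable base.

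For general $Z$ and $Y\to Z$, take the canonical colimit cocone $(Z_i\to Z)$ of all representables over $Z$. Pulling it back to $Y$ gives a prism with upper cocone $(Z_i\times_ZY\to Y)$, which is a colimit by (G1). Apply $F$. Both cocones remain colimits. The transition squares remain pullbacks, because their bases $Z_i$ are representable. By (G2) in $\D$, the cone squares are pullbacks. This says that $\theta_{X,Y}$ is invertible for every representable $X$ over $Z$, as required.\qed
\end{proof}

\begin{proposition}[Universal property of the classifier]\label{prop:classifier}
For every geometric universe $\D$, restriction along $Lyj$ is an equivalence $\Fun_\geo(\B_\T,\D)\simeq\Mod_\T(\D)$.
\end{proposition}
\begin{proof}
Restriction along $y$ identifies the small-colimit-preserving functors $\Psh(C)\to\D$ with $\Fun(C,\D)$, for any $\D$ with small colimits~\cite[Theorem~5.1.5.6]{HTT}. With Lemma~\ref{lem:lex} and~\eqref{eq:freelex}, this gives
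\[
\Fun_\geo(\Psh(C),\D)\simeq\Fun_\lex(C,\D)\simeq\Fun(|Q_\T|,\D),\qquad F\longmapsto Fyj.
\]
A geometric functor $F$ sends the maps of $R_\T$ to the corresponding comparisons for $Fyj$. So $Fyj$ is a model exactly when $F$ inverts $R_\T$. The class of maps inverted by $F$ has all the closure properties that define $W_\T$, so this happens exactly when $F$ inverts $W_\T$.

For any $\infty$-category $\D$, composition with $L$ identifies $\Fun(\B_\T,\D)$ with the full subcategory of functors that invert $W_\T$~\cite[Proposition~5.2.7.12]{HTT}. Finally, $F':\B_\T\to\D$ is geometric if and only if $F'L$ is. Indeed, $L$ is geometric, and every diagram in $\B_\T$ is equivalent to the image under $L$ of the same diagram regarded in $\Psh(C)$.\qed
\end{proof}

\subsection{Proof of the Classification Theorem}
Call a model $u$ of $\T$ in a geometric universe $\A$ \emph{universal} if restriction along $u$ is an equivalence $\Fun_\geo(\A,\D)\simeq\Mod_\T(\D)$ for every geometric universe $\D$. Suppose that $u$ in $\A$ and $u'$ in $\A'$ are both universal. There are geometric functors $F:\A\to\A'$ and $F':\A'\to\A$ with $Fu\simeq u'$ and $F'u'\simeq u$. Since restriction is fully faithful, $F'F\simeq\id$ and $FF'\simeq\id$. This argument uses only the targets $\A$ and $\A'$.

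\begin{proof}[of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:recognition}, $\G_\T$ and $\Sps_\T$ are geometric universes. Their generators form universal models by Theorem~\ref{thm:initiality}, and $Lyj$ is a universal model in $\B_\T$ by Proposition~\ref{prop:classifier}. Hence $\G_\T\simeq\Sps_\T\simeq\B_\T$ compatibly with the generators.

For an $\infty$-topos $\X$, the same results give $\Fun_\geo(\G_\T,\X)\simeq\Mod_\T(\X)\simeq\Fun_\geo(\B_\T,\X)$. The last term is $\Geom(\X,\B_\T)$, because a functor between presentable $\infty$-categories is a left adjoint exactly when it preserves small colimits~\cite[Corollary~5.5.2.9]{HTT}. Both equivalences are restrictions, so they commute with composition by inverse images.\qed
\end{proof}

\subsection{Axioms on Arbitrary Finite Cones}\label{sec:compile}
In~\cite{Maruyama}, a theory $\T$ may also be given by a small boundary presentation $Q$, with limit axioms of any finite shape. Then $\Sps_\T$ and $\B_\T$ are formed directly from $Q$, and the proofs above apply to them unchanged. The dependent syntax is formed after a translation, which we now describe.

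Let $Q^-$ be $Q$ without its limit marks, and let $G$ be its dependent syntax. For each marked cone $a$ of $Q$, choose in $G$ a limit cone on the same diagram and a map of cones from $a$ into it, with underlying edge $e_a$. Derivations are well-founded trees with small branching, so these data lie in a small subpresentation $P\subseteq G$ with $Q^-\to P$ cellular. Let $Q'$ be $P$ with every $e_a$ marked $\Eq$. Then $\G_\T$ is defined as the dependent syntax of $Q'$. The limit cones chosen in~\cite{Maruyama} are called finite homotopy records, but the choice plays no role here.

Restriction $\Mod_P(\D)\to\Mod_{Q^-}(\D)$ is an equivalence by Theorem~\ref{thm:initiality}. By the same theorem, every model of $P$ is equivalent to the restriction of a geometric functor $G\to\D$. Such a functor inverts $e_a$ exactly when it sends $a$ to a limit cone. Hence $\Mod_{Q'}(\D)\simeq\Mod_Q(\D)$ by restriction. The generators thus form a universal model of $\T$ in $\G_\T$, and Theorem~\ref{thm:main} holds for these theories as well.

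\section{Small Presentations and the Duality}\label{sec:duality}
Theorem~\ref{thm:main} already determines the interpretations between two theories. For the duality, it remains to find a theory for each $\infty$-topos.

\subsection{Presentation by Compact Objects}
\begin{theorem}[Small presentations]\label{thm:present}
Every $\infty$-topos $\X$ is equivalent to $\B_\T$ for some small theory $\T$.
\end{theorem}
\begin{proof}
There is a small regular cardinal $\lambda$ such that $\X$ is $\lambda$-accessible and its $\lambda$-compact objects are closed under finite limits~\cite[Proposition~5.4.7.4 and the proof of Proposition~6.1.5.3]{HTT}. They are also closed under $\lambda$-small colimits. Let $C$ be a small quasi-category equivalent to the full subcategory of these objects. Define $Q_\T$ by marking in $C$ the terminal objects, the pullback squares, and the colimit cocones of $\lambda$-small shape. This is a small dependent presentation. Its models are the functors on $C$ that preserve finite limits and $\lambda$-small colimits.

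Let $\Y$ be an $\infty$-topos. Since $\X\simeq\operatorname{Ind}_\lambda(C)$, restriction is an equivalence from the functors $F:\X\to\Y$ preserving small colimits to the functors $C\to\Y$ preserving $\lambda$-small colimits~\cite[Propositions~5.3.5.10 and~5.5.1.9]{HTT}. If $F$ is left exact, then so is $F|_C$. Conversely, suppose that $F|_C$ is left exact. The restricted Yoneda embedding $i:\X\to\Psh(C)$ is fully faithful and has a left adjoint $\ell$. The functor $F\ell$ preserves small colimits and restricts to $F|_C$, so it is left exact by Lemma~\ref{lem:lex}. Then $F\simeq F\ell i$ is left exact, since $i$ preserves limits.

Thus restriction is an equivalence $\Fun_\geo(\X,\Y)\simeq\Mod_\T(\Y)$. Comparing this with Proposition~\ref{prop:classifier} for the targets $\X$ and $\B_\T$ gives $\X\simeq\B_\T$.\qed
\end{proof}

\subsection{Interpretations and Inverse Images}
An \emph{interpretation} of $\T$ in $\T'$ is a map of presentations $Q_\T\to\G_{\T'}$. The interpretations span a full subcategory $\Int(\T,\T')$ of $\Fun(|Q_\T|,\G_{\T'})$, which is $\Mod_\T(\G_{\T'})$ by Proposition~\ref{prop:recognition}. Theorem~\ref{thm:initiality} gives a trivial fibration
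\[
\Fun_\geo(\G_\T,\G_{\T'})\longrightarrow\Int(\T,\T'),
\]
and interpretations are composed by composing their geometric extensions. Accordingly, as in~\cite[Section~8.2]{Maruyama}, $\mathbf{Th}_\geo$ is the category enriched in quasi-categories whose objects are the small theories and whose mapping categories are $\Fun_\geo(\G_\T,\G_{\T'})$. Likewise, $\mathbf{Top}_\infty^{\op}$ has the $\infty$-toposes as objects and the mapping categories $\Fun_\geo(\X,\Y)$. An enriched functor is an equivalence of $(\infty,2)$-categories if it is essentially surjective and an equivalence on each mapping category.

\begin{proof}[of Theorem~\ref{thm:duality}]
By Theorem~\ref{thm:main}, there are equivalences $E_\T:\G_\T\simeq\B_\T$, so each $\G_\T$ is an $\infty$-topos. Hence $\T\mapsto\G_\T$ is an enriched functor $\mathbf{Th}_\geo\to\mathbf{Top}_\infty^{\op}$. It is the identity on mapping categories, and it is essentially surjective by Theorem~\ref{thm:present}. It is therefore an equivalence.

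To replace $\G_\T$ by $\B_\T$, let $\mathcal M$ have two objects for each theory, standing for $\G_\T$ and $\B_\T$, with the mapping categories $\Fun_\geo$. Let $\mathcal M'$ be the full subcategory on the objects of the second kind. In
\[
\mathbf{Th}_\geo\hookrightarrow\mathcal M\hookleftarrow\mathcal M'\longrightarrow\mathbf{Top}_\infty^{\op},
\]
all three functors are identities on mapping categories and essentially surjective. The resulting equivalence sends $\T$ to $\B_\T$. It sends an interpretation with extension $F$ to the inverse image $E_{\T'}FE_\T^{-1}$, and acts on transformations by whiskering. On the generators of $\T$, this inverse image is the given interpretation evaluated in the universal model of $\T'$.\qed
\end{proof}

\section{Conclusion}
The classification theorem has three ingredients. Closure under the rules makes the syntax a geometric universe. Geometric isofibrations lift the rules, which makes the syntax initial. Descent makes the presheaf localization initial among the same targets. Presentability of the syntax follows because the two universal properties agree, and the duality then needs only the compact objects of an $\infty$-topos.

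The proof of Theorem~\ref{thm:initiality} depends on the list of rules only through Proposition~\ref{prop:lifting}. Any further rule that lifts against geometric isofibrations can therefore be added, together with its relative forms, without changing the syntax up to equivalence.

\end{document}
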